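\documentclass[acmsmall,nonacm]{acmart}
\usepackage{mathtools}

\newcommand{\lo}{\sqsubseteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\var}{\mathit{var}}
\newcommand{\WP}{\mathit{wp}}
\newcommand{\WLP}{\mathit{wlp}}
\newcommand{\XP}{\mathit{xp}}
\newcommand{\tot}{\mathit{tot}}
\newcommand{\pc}{\mathit{par}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ass}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\call}{\kw{call}\ }
\newcommand{\rnd}{:=_{\$}}
\newcommand{\app}{\mathrel{*\!\!=}}
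\newcommand{\cond}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3\ \kw{end}}
\newcommand{\wloop}{\kw{while}\ b\ \kw{do}\ S\ \kw{end}}
\newcommand{\loc}[2]{\kw{local}\ #1\ \kw{in}\ #2\ \kw{end}}

\begin{document}

\title{Relatively complete quantum Hoare logic with classical variables and recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Hoare logic for programs that combine classical variables, quantum variables of finite or infinite dimension, local variables and mutually recursive procedures. Derivations are finite and assertions are first-order. The logic is sound and complete relative to arithmetic, for partial and for total correctness. This strengthens the completeness theorems of Feng and Ying and settles the case of recursion, which they left open. It also repairs those theorems: for their class of assertions, completeness already fails for a sequence of two random assignments. Our proof specifies each procedure by a single formula, in which the global quantum variables are entangled with an auxiliary copy. We show that the dimension of this copy is optimal. Finally, we prove that one invariant and one ranking function suffice for every true total correctness formula about a loop.
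\end{abstract}

\maketitle

\section{Introduction}

A quantum algorithm is seldom a bare circuit. Measurement outcomes are stored in classical variables, these variables select the next gates, and subroutines with their own scratch qubits call one another. A program logic should cover all these features, and it should guarantee that every true specification has a proof.

For classical programs, the accepted form of this guarantee is Cook's \emph{relative completeness}~\cite{cook}. Every true Hoare triple has a finite derivation, the intermediate assertions are formulas of a fixed language, and the only facts taken without proof are true sentences about the data. Gorelick~\cite{gorelick} extended Cook's theorem to recursive procedures; see~\cite{apt} for a survey.

In the quantum setting, assertions are usually operators between $0$ and $I$~\cite{dp,ying11}. Feng and Ying~\cite{fy} let these operators depend on the classical state, and stated soundness and completeness theorems for a while-language with classical and quantum variables. Their theorems leave three gaps. The language has no procedures, and recursion is posed as a problem for future work. The total correctness rule for loops asks for an infinite sequence of ranking assertions. Lastly, the class of assertions is not closed under weakest preconditions.

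\textbf{Contribution of the current paper}: We prove soundness and relative completeness in Cook's sense, for both partial and total correctness, for classical-quantum programs with general recursion (Theorems~\ref{thm:par} and~\ref{thm:tot}). To our knowledge, no such theorem was known. The advances are as follows.
\begin{enumerate}
\item \emph{Programming language}. We allow mutual recursion, classical and quantum local variables, parameterised gates and measurements, and infinite-dimensional quantum variables, hence also unbounded qubit arrays. The gates are arbitrary and programs need not terminate.
\item \emph{Assertions}. Assertions are given by first-order formulas and are closed under weakest preconditions (Theorem~\ref{thm:expr}). Some change of the assertion class is unavoidable, since the completeness theorems of~\cite{fy} are false as stated (Proposition~\ref{prop:fail}).
\item \emph{Finite derivations}. Every rule has finitely many premises, and no variables range over predicates. One hypothesis per procedure is enough.
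\item \emph{Optimal auxiliary dimension}. If the global quantum variables have dimension $d$, our hypotheses use an auxiliary system of dimension $d$. For every $d\in\{2,3,\ldots,\infty\}$, any smaller dimension destroys completeness (Theorem~\ref{thm:lower}).
\item \emph{One ranking function}. For loops, the sequence of ranking assertions in~\cite{fy} can be replaced by a single function, without any loss in the bound proved (Theorem~\ref{thm:rank}).
\end{enumerate}

Sec.~\ref{sec:pre} collects background material. Assertions and programs are defined in Secs.~\ref{sec:ass} and~\ref{sec:lang}. Sec.~\ref{sec:logic} presents the logic and the main theorems, and Sec.~\ref{sec:aux} treats auxiliary variables and ranking functions. An example is verified in Sec.~\ref{sec:case}, and Sec.~\ref{sec:conc} concludes.

\subsection{Related work}

Batz et al.~\cite{batz} gave a syntactic assertion language that is expressive for probabilistic loops. Su et al.~\cite{su} did so for quantum programs with loops and obtained a relatively complete logic. Like both, we rely on G\"odel coding. A satisfaction-based logic for loops is studied in~\cite{sun}. Ying's logic~\cite{ying24} has classical variables, quantum arrays and parameterised gates, but no procedures. Its soundness has been mechanised~\cite{qedia}, while completeness is deferred in~\cite{ying24}. Its assertions differ from ours, and we make no claim about that system. Shirobokov et al.~\cite{shirobokov} noticed that the conditions on assertions in~\cite{fy} obstruct the order-theoretic completeness claimed for them. Proposition~\ref{prop:fail} shows that the proof system itself is incomplete.

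The closest work on recursion is by Xu, Ying and Valiron~\cite{xyv}. They prove soundness and completeness for a recursive language with local variables but without classical variables. Their assertions contain higher-order variables ranging over quantum predicates. Ying and Zhang~\cite{yz} give a relatively complete system for recursively defined circuits, which contain no measurements. Rules for recursive probabilistic programs, with semantic assertions, appear in~\cite{olmedo,ehl}.

Several of our ingredients are borrowed. The plan of the completeness proof is Gorelick's method of most general formulas. The counters in the total correctness rules come from Harel~\cite{harel} and Soko{\l}owski~\cite{sok}, and the need to freeze the counter from America and de Boer~\cite{adb}. Our most general formula is a Choi matrix~\cite{choi75}. Entangled auxiliary variables occur in~\cite{unruh}, and in the rules (SupOper) and (SupPos) of~\cite{fy}; our rule (Frame) extends (SupOper).

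Majumdar and Sathiyanarayana~\cite{ms} give complete rules for probabilistic termination. For quantitative lower bounds they use a family of certificates, one for each precision. The quantitative certificates of~\cite{abate} are complete up to an arbitrarily small error. Theorem~\ref{thm:rank} gives one certificate for the exact bound. Its proof combines a diagonal construction like that of~\cite{msz,ms} with the idea of de la Vall\'ee Poussin's test for uniform integrability, a property whose role in lower bounds was identified in~\cite{hark}.

\section{Preliminaries}\label{sec:pre}

\subsection{Operators}

Hilbert spaces are separable and have a fixed orthonormal basis. Operators are bounded, and $\lo$ is the L\"owner order. We write $A_m\to A$ if every matrix entry converges. For uniformly bounded sequences this is weak operator convergence, and it preserves $\lo$. We use Kraus' theorem~\cite{kraus}: a normal completely positive map on the operators of such a space has the form $A\mapsto\sum_kK_k^\dag AK_k$ with countably many $K_k$.

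\begin{lemma}\label{lem:conv}
If $A_m\to A$ is uniformly bounded and $\|W_m\psi-W\psi\|\to0$ for every vector $\psi$, then $W_m^\dag A_mW_m\to W^\dag AW$.
\end{lemma}
\begin{proof}
The difference $\bra{W_m\phi}A_m\ket{W_m\psi}-\bra{W\phi}A_m\ket{W\psi}$ tends to $0$, and its second term tends to $\bra{W\phi}A\ket{W\psi}$.
\end{proof}

\subsection{Definability}

Fix a structure $\A=(\Z;+,\times,<,\ldots)$, where the dots stand for countably many further relations, possibly none. \emph{Classical assertions} are first-order formulas over $\A$. A function $f:\Z^k\to\mathbb C$ is \emph{definable} if the relations $u<v\,\mathrm{Re}f(\bar n)$ and $u<v\,\mathrm{Im}f(\bar n)$ between integers $\bar n,u,v$ are first-order definable in $\A$. A family of operators indexed by integers is definable if its matrix entry is a definable function of the indices, the row and the column. Finite tuples are coded by integers in a fixed computable way.

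\begin{lemma}\label{lem:def}
\begin{enumerate}
\item The pointwise limit of a definable sequence of functions is definable, and the existence of the limit is a first-order statement.
\item Let $f_1,\ldots,f_k$ be definable. Suppose an algorithm, with oracles for finitely many definable integer functions, produces from $\bar n$ a polynomial over $\mathbb Q[i]$ in values of the $f_j$ and their conjugates. Then the value of this polynomial is a definable function of $\bar n$.
\item For definable families of matrices, boundedness, $0\lo A\lo I$ and $A\lo B$ are first-order statements.
\end{enumerate}
The formulas concerned can be computed from the given ones.
\end{lemma}
\begin{proof}
For (1), write out the definition of a limit. For (2), round the real and imaginary parts of each $f_j$ down to multiples of $2^{-p}$. The rounded functions are definable. Evaluating the polynomial on them is a finite computation with definable oracles, so the result is definable in $(\bar n,p)$ by G\"odel's coding of computations. Now let $p\to\infty$ and use (1). The properties in (3) can be tested on finitely supported vectors with coordinates in $\mathbb Q[i]$. Such vectors are coded by integers, and $\bra vA\ket w$ is definable by (2).
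\end{proof}

\section{Classical-quantum states and assertions}\label{sec:ass}

Classical variables range over $\Z$, with Booleans coded by $0$ and $1$. A classical state $\sigma$ gives each of them a value. Each quantum variable $q$ has a dimension $d_q\in\{1,2,\ldots,\infty\}$ and a space $\HH_q$ with basis $\{\ket i:0\leq i<d_q\}$. There are infinitely many variables of each kind. For a finite set $V$ of quantum variables, let $\HH_V=\bigotimes_{q\in V}\HH_q$.

As in~\cite{fy}, a \emph{cq-state} $\Delta$ assigns positive operators on $\HH_V$ to countably many classical states, with total trace $\tr(\Delta)\leq1$. We write $\langle\sigma,\rho\rangle$ for a cq-state supported on one $\sigma$, and $\Delta|_b$ for the restriction of $\Delta$ to the states satisfying $b$.

\begin{definition}
A \emph{predicate} $\Theta$ maps classical states to operators on some $\HH_V$ with $0\lo\Theta(\sigma)\lo I$, and depends on only finitely many classical variables. A \emph{cq-assertion} is a definable predicate. It is presented by the formulas defining its entries.
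\end{definition}

We identify $\Theta$ with $\Theta\otimes I$ when further quantum variables are added. Order, sums and limits are taken pointwise in $\sigma$. The constant predicates $I$ and $0$ are written $\top$ and $\bot$, a number $\lambda$ stands for $\lambda\top$, and $\Theta^\perp=\top-\Theta$. For a classical assertion $p$, the predicate $p\wedge\Theta$ equals $\Theta$ where $p$ holds and $0$ elsewhere. Substitution is given by $\Theta[e/x](\sigma)=\Theta(\sigma[\sigma(e)/x])$. Finally,
\[
\Exp(\Delta\models\Theta)=\sum_\sigma\tr\big(\Theta(\sigma)\Delta(\sigma)\big).
\]

The assertions of~\cite{fy} are different. They are the maps with countable image each of whose level sets is defined by a classical assertion. Call them \emph{level-definable}. The next result uses the usual notions of correctness, which are recalled in Sec.~\ref{sec:corr}.

\begin{proposition}\label{prop:fail}
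For every countable language of classical assertions that contains numerals and order, some true correctness formula with level-definable assertions is derivable in neither of the two proof systems of~\cite[Sec.~5]{fy}.
\end{proposition}
\begin{proof}
By countability, there is $A\subseteq\N$ such that $x\in A$ is not definable. Let $S_0$ draw $x=n\geq0$ with probability $g(n)=2^{-n-1}$, and let $S_1$ draw $y$ uniformly from $\{0,1\}$. Define a scalar function $\Psi$ of $(x,y)$ by
\[
\Psi(n,0)=4^{-n-1},\qquad
\Psi(n,1)=\begin{cases}1-4^{-n-1}&n\in A,\\ 1-2\cdot4^{-n-1}&n\notin A,\end{cases}
\]
for $n\geq0$, and let $\Psi=0$ elsewhere. The nonzero values are distinct, so $\Psi$ is level-definable. Put $f(n)=(\Psi(n,0)+\Psi(n,1))/2$ and $\lambda=\sum_ng(n)f(n)$. Then $\ass{\lambda}{S_0;S_1}{\Psi}$ is true. Both programs terminate, so partial and total correctness agree.

A derivation must end with the sequencing rule followed by rules of consequence. By soundness, it yields a level-definable $\Theta$ for which $\ass{\lambda}{S_0}{\Theta}$ and $\ass{\Theta}{S_1}{\Psi}$ are true. Thus
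\[
\sum_ng(n)\,\Theta(\sigma[n/x])\sqsupseteq\lambda I
\qquad\text{and}\qquad
\Theta(\sigma[n/x])\lo f(n)I
\]
for all $\sigma$ and $n\geq0$. Since every $g(n)$ is positive, $\Theta(\sigma[n/x])=f(n)I$. But $f(n)=1/2$ exactly when $n\in A$. So the level set of $\Theta$ at $I/2$, intersected with $x\geq0$, defines $A$. This is a contradiction.
\end{proof}

\section{A recursive classical-quantum language}\label{sec:lang}

\subsection{Syntax}

Programs are generated by
\begin{align*}
S::={}&\kw{skip}\mid\kw{abort}\mid x:=e\mid x\rnd g\mid x:=\kw{meas}\ \mathcal M(\bar e)[\bar q]\mid q:=0\mid\bar q\app U(\bar e)\\
&\mid S_0;S_1\mid\cond b{S_1}{S_0}\mid\wloop\\
&\mid\loc vS\mid\call P.
\end{align*}
The commands in the first line are \emph{atomic}. Here $g$ is a probability distribution on $\Z$. The unitary $U(\bar e)$ and the measurement $\mathcal M(\bar e)=\{M_i(\bar e)\}_{i\in\Z}$ act on distinct variables $\bar q$ and depend on the values of the expressions $\bar e$. A block creates a classical or quantum variable $v$ with value $0$ and discards it on exit.

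We fix finitely many declarations $P::S_P$, which may be mutually recursive. The free variables of all bodies $S_P$ lie in fixed tuples $\bar x$ (classical) and $\bar r$ (quantum) of \emph{global} variables. Blocks never bind global variables, and programs are identified up to renaming of bound variables. Let $\var(S)$ be the set of free variables of $S$, where $\var(\call P)=\bar x\cup\bar r$.

All expressions, guards, distributions, gates and measurements are taken to be definable in $\A$. This is no restriction. Only finitely many occur in a program and the declarations, and we may add relations for them to $\A$. The same holds for any given pre- and postcondition.

Other common features are abbreviations. Classical parameters and results are passed through global variables and copied into local ones. Quantum parameters are swapped into global variables before a call and swapped back afterwards. An unbounded qubit array is one variable of infinite dimension, whose cells are the binary digits of the basis index. A gate or measurement on cells $q[e_1],\ldots,q[e_k]$ is then a parameterised operation on that variable.

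\subsection{Weakest precondition and denotational semantics}

\begin{definition}
Let $X$ and $V$ be finite sets of classical and quantum variables. An \emph{operation} on $X\cup V$ is a map on predicates of the form
\begin{equation}\label{eq:op}
\E(\Psi)(\sigma)=\sum_{t\in\Z^X}\sum_{k\in\N}K_{s,t,k}^\dag\,\Psi(\sigma[t/X])\,K_{s,t,k},\qquad s=\sigma(X),
\end{equation}
where the $K_{s,t,k}$ act on $\HH_V$ and $\sum_{t,k}K_{s,t,k}^\dag K_{s,t,k}\lo I$ for each $s$. The predicate $\Psi$ may involve any further variables. Operations are ordered pointwise on predicates.
\end{definition}

\begin{lemma}\label{lem:op}
Operations are monotone and continuous: if predicates $\Psi_m$ over a common finite set of variables converge to $\Psi$, then $\E(\Psi_m)\to\E(\Psi)$. An increasing sequence of operations on $X\cup V$ converges to an operation.
\end{lemma}
\begin{proof}
We have $\E(\Psi)(\sigma)=W^\dag\big(\bigoplus_{t,k}\Psi(\sigma[t/X])\big)W$ for the contraction $W:\psi\mapsto(K_{s,t,k}\psi)_{t,k}$. Monotonicity follows, and so does continuity by Lemma~\ref{lem:conv}. The order is tested on predicates with additional quantum variables. Hence, for fixed $s$ and $t$, the successive differences of an increasing sequence are normal completely positive maps. Their Kraus operators, together with those of the first term, represent the limit.
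\end{proof}

An \emph{environment} $\eta$ assigns to each procedure an operation on $\bar x\cup\bar r$. Table~\ref{tbl:wp} defines $\WP_\eta.S$. For a loop $\kw{while}=\wloop$, the approximants are $\kw{while}^l=\kw{abort}$ for $l\leq0$ and
\[
\kw{while}^{l+1}=\cond b{S;\kw{while}^l}{\kw{skip}}\qquad(l\geq0).
\]

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\hline
Program & Weakest precondition of $\Psi$ in $\eta$\\
\hline
$\kw{skip}$ & $\Psi$\\
$\kw{abort}$ & $\bot$\\
$x:=e$ & $\Psi[e/x]$\\
$x\rnd g$ & $\sum_ig(i)\,\Psi[i/x]$\\
$x:=\kw{meas}\ \mathcal M(\bar e)[\bar q]$ & $\sum_iM_i(\bar e)^\dag\,\Psi[i/x]\,M_i(\bar e)$\\
$q:=0$ & $\sum_i\ket i_q\bra0\,\Psi\,\ket0_q\bra i$\\
$\bar q\app U(\bar e)$ & $U(\bar e)^\dag\,\Psi\,U(\bar e)$\\
$S_0;S_1$ & $\WP_\eta.S_0.(\WP_\eta.S_1.\Psi)$\\
$\cond b{S_1}{S_0}$ & $b\wedge\WP_\eta.S_1.\Psi+\neg b\wedge\WP_\eta.S_0.\Psi$\\
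$\kw{while}$ & $\lim_l\WP_\eta.\kw{while}^l.\Psi$\\
$\loc xS$ & $(\WP_\eta.S.\Psi)[0/x]$\\
$\loc qS$ & ${}_q\bra0\,\WP_\eta.S.\Psi\,\ket0_q$\\
$\call P$ & $\eta(P)(\Psi)$\\
\hline
\end{tabular}
\caption{Weakest preconditions. A bound variable is first renamed so that it does not occur in $\Psi$.}
\label{tbl:wp}
\end{table}

By induction on $S$ and Lemma~\ref{lem:op}, $\WP_\eta.S$ is an operation on $\var(S)$. For a block, the Kraus operators are $K_{(s,0),(t,j),k}$ or ${}_q\bra jK_{s,t,k}\ket0_q$, with $j$ absorbed into the index $k$. The same induction, with an exchange of increasing limits, shows that $\WP_\eta.S$ is monotone in $\eta$ and preserves limits of increasing sequences of environments. Put
\[
\B(\eta)(P)=\WP_\eta.S_P,\qquad \eta_m=0\ \ (m\leq0),\qquad\eta_{m+1}=\B(\eta_m)\ \ (m\geq0).
\]
Then $\eta_\infty=\lim_m\eta_m$ is the least fixed point of $\B$. This is the intended environment, and we omit it from the notation.

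The operators~\eqref{eq:op} of $\WP.S$ also give the denotational semantics
\[
\sem S(\sigma,\rho)=\sum_{t,k}\langle\sigma[t/X],K_{s,t,k}\,\rho\,K_{s,t,k}^\dag\rangle,
\]
extended additively. Thus $\Exp(\sem S(\Delta)\models\Psi)=\Exp(\Delta\models\WP.S.\Psi)$. On the programs of~\cite{fy}, Table~\ref{tbl:wp} agrees with the semantics given there.

\subsection{Correctness formulas}\label{sec:corr}

Let $\WLP_\eta.S.\Psi=(\WP_\eta.S.\Psi^\perp)^\perp$. The environment $\eta$ \emph{satisfies} $\ass\Theta S\Psi$ in the sense of total correctness if $\Theta\lo\WP_\eta.S.\Psi$, and in the sense of partial correctness if $\Theta\lo\WLP_\eta.S.\Psi$. For $\eta=\eta_\infty$ we write $\models_\tot$ and $\models_\pc$. Equivalently, $\models_\tot$ says that
\[
\Exp(\Delta\models\Theta)\leq\Exp(\sem S(\Delta)\models\Psi)\quad\text{for all }\Delta,
\]
and $\models_\pc$ adds $\tr(\Delta)-\tr(\sem S(\Delta))$ to the right-hand side.

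To treat both senses at once, let $\Theta^*=\Theta$ for total correctness and $\Theta^*=\Theta^\perp$ for partial correctness. Put $\XP_\eta.S.\Psi=(\WP_\eta.S.\Psi^*)^*$. The transformer $\XP_\eta.S$ is monotone and continuous. It obeys all clauses of Table~\ref{tbl:wp} except those for $\kw{abort}$ and calls. In the partial sense, $\XP_\eta.\kw{abort}.\Psi=\top$.

\subsection{Expressiveness}

\begin{theorem}\label{thm:expr}
Let $\Psi$ be a cq-assertion. Then $\WP.S.\Psi$ is a cq-assertion, and $\WP_{\eta_m}.S.\Psi$ is definable uniformly in $m$. For a loop, $\WP.\kw{while}^l.\Psi$ and $\WP_{\eta_m}.\kw{while}^l.\Psi$ are definable uniformly in $l$ and $m$.
\end{theorem}
\begin{proof}
Let $S_l$ be either $S$ or $\kw{while}^l$. Expand the calls in $S_l$ to depth $m$, replace the remaining calls by $\kw{abort}$, and then replace every loop by its $k$-th approximant. The resulting program $T_{l,m,k}$ has no loops or calls and is computable from $l,m,k$. By continuity,
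\[
\WP_{\eta_m}.S_l.\Psi=\lim_k\WP.T_{l,m,k}.\Psi,\qquad\WP.S_l.\Psi=\lim_m\WP_{\eta_m}.S_l.\Psi.
\]
By Lemma~\ref{lem:def}(1), it suffices to define $\WP.T_{l,m,k}.\Psi$ uniformly. This quantity contains infinite sums nested to unbounded depth, so we truncate all of them at once.

For an atomic command, the clause of Table~\ref{tbl:wp} has the form
\[
\Phi\mapsto\Big(\sigma\mapsto\sum_{i\in\Z}K_i(\sigma)^\dag\,\Phi(\sigma_i)\,K_i(\sigma)\Big).
\]
Here $K_i(\sigma)$ is definable, $\sum_iK_i^\dag K_i\lo I$, and $\sigma_i$ is computed from $\sigma$ and $i$ by evaluating expressions. Let $\Pi_N$ project the quantum variables of the command onto the basis vectors whose coordinates are all below $N$. Define $\WP^N$ on programs without loops and calls by keeping only the terms with $|i|\leq N$ and replacing $K_i$ by $\Pi_NK_i$. The other clauses are unchanged. Then $\WP^N.T$ maps predicates to predicates.

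We claim that $\WP^N.T.\Phi_N\to\WP.T.\Phi$ whenever $\Phi_N\to\Phi$ are predicates over a common finite set of variables. For atomic $T$, the truncated contractions $\psi\mapsto(\Pi_NK_i\psi)_{|i|\leq N}$ converge strongly to $\psi\mapsto(K_i\psi)_i$, so Lemma~\ref{lem:conv} applies. Sequences, conditionals and blocks follow by induction.

Each entry of $(\WP^N.T_{l,m,k}.\Psi)(\sigma)$ is a polynomial in entries of $\Psi$ and of the $K_i$, and their conjugates. An algorithm can write this polynomial down by recursion on $T_{l,m,k}$, querying the values of expressions and guards. Up to renaming, only finitely many atomic commands and guards occur in all the $T_{l,m,k}$. By Lemma~\ref{lem:def}(2), the entry is definable uniformly in $l,m,k,N$. Now let $N\to\infty$.
\end{proof}

\section{Hoare logic for recursive cq-programs}\label{sec:logic}

\subsection{Basic rules}

Let $\Gamma$ be a finite set of \emph{hypotheses}, that is, correctness formulas about calls. We write $\Gamma\vdash\varphi$ if $\varphi$ follows from $\Gamma$ by the rules of Table~\ref{tbl:rules}. Rule (While) is used only for partial correctness, and (WhileT) only for total correctness. All assertions in a derivation are cq-assertions.

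A hypothesis has to be adapted to the context of each call. This is done by maps that touch only variables which the program does not use.

\begin{definition}
A \emph{frame map} $\F$ for $S$ consists of
\begin{enumerate}
\item a tuple $\bar y$ of classical variables and finite sets $V,W$ of quantum variables, all outside $\var(S)$;
\item a definable family of operators $L_{t,k}(\sigma):\HH_W\to\HH_V$, where $t\in\Z^{\bar y}$ and $k\in\N$. The family does not depend on the variables in $\var(S)$, and $\sum_{t,k}L_{t,k}(\sigma)^\dag L_{t,k}(\sigma)$ is bounded for each $\sigma$.
\end{enumerate}
It applies to predicates $\Theta$ with no quantum variable in $W\setminus V$, and replaces $V$ by $W$:
\[
\F(\Theta)(\sigma)=\sum_{t,k}L_{t,k}(\sigma)^\dag\,\Theta(\sigma[t/\bar y])\,L_{t,k}(\sigma).
\]
\end{definition}

If $\E$ is an operation on $\var(S)$ and $\F(\Psi)\lo\top$, then
\begin{equation}\label{eq:comm}
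\F(\E(\Psi))=\E(\F(\Psi)).
\end{equation}
Indeed, the operators $K$ of $\E$ do not depend on $\bar y$, the operators $L$ do not depend on $X$, and the two act on different quantum variables. So at $\sigma$ both sides are the sum of the same positive terms $(K\otimes L)^\dag\,\Psi(\sigma[t'/X][t/\bar y])\,(K\otimes L)$.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{2.6}
\begin{tabular}{ll}
(Hyp) & $\varphi$ \quad for $\varphi\in\Gamma$\\
(Atom) & $\ass{\XP.S.\Psi}{S}{\Psi}$ \quad for atomic $S$, with $\XP.S.\Psi$ written out as in Table~\ref{tbl:wp} and Sec.~\ref{sec:corr}\\
(Seq) & $\dfrac{\ass\Theta{S_0}\Phi\qquad\ass\Phi{S_1}\Psi}{\ass\Theta{S_0;S_1}\Psi}$\\
(If) & $\dfrac{\ass{b\wedge\Theta}{S_1}\Psi\qquad\ass{\neg b\wedge\Theta}{S_0}\Psi}{\ass\Theta{\cond b{S_1}{S_0}}\Psi}$\\
(Imp) & $\dfrac{\Theta\lo\Theta'\qquad\ass{\Theta'}S{\Psi'}\qquad\Psi'\lo\Psi}{\ass\Theta S\Psi}$\\
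(Loc) & $\dfrac{\ass\Theta S\Psi}{\ass{\Theta[0/x]}{\loc xS}\Psi}\qquad\dfrac{\ass\Theta S\Psi}{\ass{{}_q\bra0\Theta\ket0_q}{\loc qS}\Psi}$ \quad $x,q$ not in $\Psi$\\
(Frame) & $\dfrac{\ass\Theta S\Psi\qquad\F(\Theta^*)\lo\top\qquad\F(\Psi^*)\lo\top}{\ass{\F(\Theta^*)^*}S{\F(\Psi^*)^*}}$ \quad $\F$ a frame map for $S$\\
(Lim) & $\dfrac{\ass\Theta S\Psi}{\ass{\lim_{n\to\infty}\Theta}S{\lim_{n\to\infty}\Psi}}$ \quad $n\notin\var(S)$, both limits exist\\
(While) & $\dfrac{\ass{b\wedge\Theta}S\Theta}{\ass\Theta\wloop{\neg b\wedge\Theta}}$\\
(WhileT) & $\dfrac{\ass{b\wedge\Theta[n+1/n]}S\Theta\qquad(n\leq0)\wedge\Theta=\bot\qquad\neg b\wedge\Theta\lo\Psi}{\ass\Theta\wloop\Psi}$ \quad $n$ not in $b,S,\Psi$
\end{tabular}
\caption{Basic rules. In (Lim) and (WhileT), $n$ is a classical variable.}
\label{tbl:rules}
\end{table}

The entries of $\F(\Theta)$ are limits of finite sums, by Lemma~\ref{lem:conv}. So by Lemma~\ref{lem:def}, the assertions built by the rules are definable, and every side condition is either syntactic or a first-order sentence about $\A$. A derivation is therefore a finite object that can be checked with an oracle for the theory of $\A$. No weaker oracle would do, since $\ass\top{\kw{skip}}{p\wedge\top}$ is true exactly when $p$ is valid in $\A$.

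\begin{lemma}\label{lem:sound}
Let $\eta$ be any environment. If $\eta$ satisfies $\Gamma$ and $\Gamma\vdash\varphi$, then $\eta$ satisfies $\varphi$.
\end{lemma}
\begin{proof}
The rules down to (Loc) follow from Table~\ref{tbl:wp} and monotonicity. The premise of (Frame) says $\Theta\lo\WP_\eta.S.\Psi$ in the total case and $\WP_\eta.S.\Psi^\perp\lo\Theta^\perp$ in the partial case. Apply $\F$ to both sides and use~\eqref{eq:comm}. For (Lim), $n\notin\var(S)$ gives $\Theta[m/n]\lo\XP_\eta.S.(\Psi[m/n])$ for every $m$, and continuity gives the conclusion.

For (While), induction on $l$ gives $\Theta\lo\WLP_\eta.\kw{while}^l.(\neg b\wedge\Theta)$, and we let $l\to\infty$. For (WhileT), we show $\Theta[l/n]\lo\WP_\eta.\kw{while}^l.\Psi$ for all $l$. For $l\leq0$ the left side is $\bot$. For $l\geq0$, the premises and the induction hypothesis give
\[
\Theta[l+1/n]\lo\neg b\wedge\Psi+b\wedge\WP_\eta.S.(\Theta[l/n])\lo\WP_\eta.\kw{while}^{l+1}.\Psi.
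\]
Hence $\Theta\lo\WP_\eta.\kw{while}.\Psi$.
\end{proof}

We now define the most general postcondition. Let $\bar y$ and $\bar a$ be fresh copies of $\bar x$ and $\bar r$. Let
\[
\ket\omega=\sum_i\sqrt{p_i}\,\ket i_{\bar r}\ket i_{\bar a},\qquad\Omega=(\bar x=\bar y)\wedge\proj\omega.
\]
For one variable of dimension $d$, we take $p_i=1/d$ if $d$ is finite and $p_i=2^{-i-1}$ otherwise. For a tuple we take the product of these distributions. The next lemma shows that the single formula with postcondition $\Omega^*$ yields all others.

\begin{lemma}\label{lem:choi}
Let $\E$ be an operation on $\bar x\cup\bar r$ such that $\E(\Omega)$ is definable, and let $\Psi$ be any cq-assertion. Then $\ass{\E(\Psi^*)^*}{\call P}\Psi$ follows from $\ass{\E(\Omega)^*}{\call P}{\Omega^*}$ by one use of (Frame) and one of (Lim).
\end{lemma}
\begin{proof}
Put $\Phi=\Psi^*$, and let its quantum variables be $\bar r\cup W$ with $W$ disjoint from $\bar r$. We allow $\Phi$ to mention $\bar y$ and $\bar a$. Take a fresh classical variable $n$. Let $\Pi_N$ project $\HH_{\bar r\cup W}$ onto the basis vectors whose coordinates are all below $N$. Define
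\[
\widetilde\Phi(\sigma)=\begin{cases}\Pi_{\sigma(n)}\Phi(\sigma)\Pi_{\sigma(n)}&\text{if }|\sigma(x)|<\sigma(n)\text{ for all }x\in\bar x,\\0&\text{otherwise.}\end{cases}
\]
Then $\lim_{n\to\infty}\widetilde\Phi=\Phi$.

Let $Q_t(\sigma)$ be the positive square root of the finite matrix $\widetilde\Phi(\sigma[t/\bar x])$. It does not depend on $\sigma(\bar x)$. It is definable by Lemma~\ref{lem:def}, because $\sqrt M=\sum_j\binom{1/2}{j}(M-I)^j$ for $0\lo M\lo I$. For each basis vector $\ket k$ of $\HH_{\bar r\cup W}$, define $L_{t,k}(\sigma):\HH_W\to\HH_{\bar a}$ by
\[
L_{t,k}(\sigma)^\dag\ket i_{\bar a}=p_i^{-1/2}\ {}_{\bar r}\bra i\,Q_t(\sigma)\ket k\ \in\ \HH_W.
\]
For each $\sigma$, only finitely many triples $(t,k,i)$ give a nonzero vector. So these operators, with $\bar y$, $V=\bar a$ and $W$, form a frame map $\F$ for $\call P$.

By construction, $L_{t,k}(\sigma)^\dag\ket\omega=Q_t(\sigma)\ket k$. Also $\Omega(\sigma[t/\bar y])$ is $\proj\omega$ if $t=\sigma(\bar x)$, and $0$ otherwise. Therefore
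\[
\F(\Omega)(\sigma)=\sum_kQ_{\sigma(\bar x)}(\sigma)\proj kQ_{\sigma(\bar x)}(\sigma)=\widetilde\Phi(\sigma).
\]
By~\eqref{eq:comm}, $\F(\E(\Omega))=\E(\widetilde\Phi)$. Both of these are predicates, so (Frame) gives $\ass{\E(\widetilde\Phi)^*}{\call P}{\widetilde\Phi^*}$. Since $n\notin\bar x$ and $\E$ is continuous, $\lim_n\E(\widetilde\Phi)=\E(\Phi)$. Now apply (Lim).
\end{proof}

For total correctness we shall use derivations that contain a new constant symbol $c$. It does not occur in programs, and side conditions must hold for every integer value of $c$. Since $c$ is not a variable, (Frame), (Lim) and (WhileT) cannot bind it. Hence Lemma~\ref{lem:sound} applies to each value of $c$ separately.

For an environment $\eta$, let $\Gamma_\eta$ consist of the formulas $\ass{\eta(P)(\Omega)^*}{\call P}{\Omega^*}$, one for each procedure.

\begin{lemma}\label{lem:comp}
Let $\eta$ be $\eta_\infty$ or $\eta_c$. Then $\Gamma_\eta\vdash\ass{\XP_\eta.S.\Psi}S\Psi$ for every program $S$ and every cq-assertion $\Psi$.
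\end{lemma}
\begin{proof}
All predicates below are definable by Theorem~\ref{thm:expr}, with $c$ treated as a parameter. We use induction on $S$, for all $\Psi$ at once. Atomic commands are covered by (Atom), and calls by Lemma~\ref{lem:choi}. Sequences, conditionals and blocks follow from the induction hypothesis, the corresponding rule and (Imp). It remains to treat $\kw{while}=\wloop$.

For partial correctness, let $\Theta=\WLP_\eta.\kw{while}.\Psi$. By continuity, $\Theta=\neg b\wedge\Psi+b\wedge\WLP_\eta.S.\Theta$. The induction hypothesis and (Imp) give $\ass{b\wedge\Theta}S\Theta$. Since $\neg b\wedge\Theta\lo\Psi$, rules (While) and (Imp) finish this case.

For total correctness, take a fresh $n$ and let $\Theta(\sigma)=(\WP_\eta.\kw{while}^{\sigma(n)}.\Psi)(\sigma)$. Then
\[
(n\leq0)\wedge\Theta=\bot,\qquad\neg b\wedge\Theta\lo\Psi,\qquad b\wedge\Theta[n+1/n]\lo\WP_\eta.S.\Theta.
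\]
The induction hypothesis, (Imp) and (WhileT) give $\ass\Theta{\kw{while}}\Psi$. Rule (Lim) replaces $\Theta$ by $\WP_\eta.\kw{while}.\Psi$.
\end{proof}

\subsection{Partial correctness}

Let $\Gamma=\{\ass{\Theta_j}{\call P_j}{\Psi_j}:j\in J\}$ with $J$ finite. Hypotheses are discharged by
\[
\text{(Rec)}\qquad\frac{\Gamma\vdash\ass{\Theta_j}{S_{P_j}}{\Psi_j}\ \ (j\in J)\qquad\Gamma\vdash\varphi}{\vdash_\pc\varphi}.
\]

\begin{theorem}\label{thm:par}
For every program $S$ and all cq-assertions $\Theta,\Psi$,
\[
\vdash_\pc\ass\Theta S\Psi\quad\text{if and only if}\quad\models_\pc\ass\Theta S\Psi.
\]
One hypothesis per procedure, with quantum variables $\bar r\cup\bar a$, suffices.
\end{theorem}
\begin{proof}
Soundness: By Lemma~\ref{lem:sound}, the premises about the bodies imply that
\begin{equation}\label{eq:step}
\text{if $\eta$ satisfies $\Gamma$, then so does $\B(\eta)$.}
\end{equation}
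The zero environment satisfies every partial correctness formula about a call. So all $\eta_m$ satisfy $\Gamma$, and hence so does their limit $\eta_\infty$. By Lemma~\ref{lem:sound}, $\eta_\infty$ satisfies $\varphi$.

Completeness: Take $\Gamma=\Gamma_{\eta_\infty}$. Since $\eta_\infty$ is a fixed point of $\B$, we have $\WLP.S_P.\Omega^\perp=\eta_\infty(P)(\Omega)^\perp$. So Lemma~\ref{lem:comp} gives the premises about the bodies. It also gives $\Gamma\vdash\ass{\WLP.S.\Psi}S\Psi$. If the formula is true, then $\Theta\lo\WLP.S.\Psi$, and (Imp) gives the last premise.
\end{proof}

\subsection{Total correctness}

Let $\Gamma$ be as above, with no occurrence of $c$. Let $n$ be a classical variable that is not global and does not occur in any $\Psi_j$. The rule is
\[
\text{(RecT)}\qquad\frac{(n\leq0)\wedge\Theta_j=\bot,\quad\Gamma[c/n]\vdash\ass{\Theta_j[c+1/n]}{S_{P_j}}{\Psi_j}\ \ (j\in J)\qquad\Gamma\vdash\varphi}{\vdash_\tot\varphi}.
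\]
Informally, $\Theta_j$ is a lower bound on what recursion of depth $n$ achieves.

\begin{theorem}\label{thm:tot}
For every program $S$ and all cq-assertions $\Theta,\Psi$,
\[
\vdash_\tot\ass\Theta S\Psi\quad\text{if and only if}\quad\models_\tot\ass\Theta S\Psi.
\]
One hypothesis per procedure, with quantum variables $\bar r\cup\bar a$, suffices.
\end{theorem}
\begin{proof}
Soundness: Since $n$ is not global, an environment satisfies $\Gamma$ exactly when it satisfies $\Gamma[m/n]$ for every integer $m$. Every environment satisfies $\Gamma[m/n]$ for $m\leq0$. By Lemma~\ref{lem:sound} with $c=m$, if $\eta$ satisfies $\Gamma[m/n]$, then $\B(\eta)$ satisfies $\Gamma[m+1/n]$. In particular, \eqref{eq:step} holds again. Since $\B(\eta_\infty)=\eta_\infty$, induction on $m$ shows that $\eta_\infty$ satisfies $\Gamma$. Hence it satisfies $\varphi$.

Completeness: Take a fresh $n$ and put
\[
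\Theta_P(\sigma)=\eta_{\sigma(n)}(P)(\Omega)(\sigma).
\]
This is a cq-assertion by Theorem~\ref{thm:expr}, and it vanishes for $n\leq0$. Let $\Gamma$ consist of the formulas $\ass{\Theta_P}{\call P}\Omega$. Then $\Gamma[c/n]=\Gamma_{\eta_c}$, so Lemma~\ref{lem:comp} gives
\[
\Gamma[c/n]\vdash\ass{\WP_{\eta_c}.S_P.\Omega}{S_P}\Omega.
\]
The assertion $\Theta_P[c+1/n]$ equals this precondition when $c\geq0$, and is $\bot$ when $c<0$. So (Imp) gives the premises about the bodies. Next, (Lim) derives every formula of $\Gamma_{\eta_\infty}$ from $\Gamma$. Lemma~\ref{lem:comp} then gives $\Gamma\vdash\ass{\WP.S.\Psi}S\Psi$, and (Imp) gives the last premise.
\end{proof}

\section{Auxiliary variables and ranking functions}\label{sec:aux}

\subsection{The auxiliary dimension is optimal}

The hypotheses above use a full copy $\bar a$ of the global quantum variables. The next theorem shows that no choice of assertions or basic rules can reduce its size.

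\begin{theorem}\label{thm:lower}
Let $d\in\{2,3,\ldots,\infty\}$. There are a procedure $P$, whose only global variable is a quantum variable $r$ of dimension $d$, and a rational number $\theta$ such that
\[
\models_\tot\ass\theta{\call P}\top\qquad\text{and}\qquad\models_\pc\ass{1-\theta}{\call P}\bot.
\]
Neither formula can be derived by (RecT) or (Rec) if, in each hypothesis, the quantum variables other than $r$ have total dimension less than $d$. This remains true if arbitrary predicates are allowed as assertions, and if the basic rules are replaced by any rules for which Lemma~\ref{lem:sound} holds.
\end{theorem}
\begin{proof}
Let $q$ have dimension $d$, and let $\ket\omega=\sum_i\sqrt{p_i}\ket i_r\ket i_q$ with $p_i$ as before. Let $\mathit{Prep}$ be $r:=0;\ q:=0;\ r,q\app U$, where the reflection $U$ exchanges $\ket{00}$ and $\ket\omega$. Let $\mathcal M$ have $M_0=\proj\omega$ and $M_1=I-M_0$. Declare
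\begin{align*}
P::{}\ &\kw{local}\ z,q\ \kw{in}\\
&\quad z\rnd\mathit{Unif}\{0,1\};\\
&\quad\kw{if}\ z=1\ \kw{then}\\
&\qquad\mathit{Prep};\ \call P;\ z:=\kw{meas}\ \mathcal M[r,q];\ \cond{z=1}{\kw{abort}}{\kw{skip}}\\
&\quad\kw{else}\ \kw{skip}\ \kw{end};\\
&\quad\mathit{Prep}\\
&\kw{end}.
\end{align*}
In this proof we identify an environment with its action on states. This is a completely positive, trace-nonincreasing map $\E$ on the states of $r$. Put $\D(\rho)=\tr(\rho)\sum_ip_i\proj i$ and
\[
f(\E)=\bra\omega(\E\otimes\mathrm{id})(\proj\omega)\ket\omega=\sum_{i,j}p_ip_j\bra i\,\E(\ket i\bra j)\,\ket j.
\]
The program text gives
\[
\B(\E)=\tfrac12\big(1+f(\E)\big)\,\D.
\]
The number $\kappa=f(\D)=\sum_ip_i^3$ is rational and less than $1$. So $\eta_\infty=\theta\D$ with $\theta=1/(2-\kappa)<1$, and both formulas are true.

Suppose that one of them is derived from hypotheses $\Gamma$ whose auxiliary dimensions are at most $k$, where $1\leq k<d$. The soundness proofs show that $\theta\D$ satisfies $\Gamma$ and that~\eqref{eq:step} holds. We perturb $\theta\D$ in a direction that $\Gamma$ cannot detect. Let
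\[
\Pi=\sum_{i=0}^k\proj i,\qquad G=\sum_{i=0}^kp_i^{-1}\proj i,\qquad\Lambda(\rho)=k\,\tr(G\rho G)\,\Pi-G\rho G.
\]
This is a rescaling of Choi's example of a $k$-positive map~\cite{choi72}. We need three facts.

First, $\Lambda\otimes\mathrm{id}$ is positive when the second factor has dimension at most $k$. To see this, take a vector $u$ and a Schmidt decomposition $v=(G\otimes I)u=\sum_le_l\otimes h_l$. It has at most $k$ terms, with the $e_l$ orthonormal in the range of $\Pi$. By the Cauchy--Schwarz inequality,
\[
\proj v\lo k\sum_l\proj{e_l}\otimes\proj{h_l}\lo k\,\Pi\otimes\tr_r\proj v.
\]
This says that $(\Lambda\otimes\mathrm{id})(\proj u)$ is positive.

Second, $f(\Lambda)=\sum_{i,j=0}^k(k\delta_{ij}-1)=-(k+1)$.

Third, $\E_\pm=\theta\D\pm s\Lambda$ are environments for small $s>0$. The map $\Lambda$ is a difference of two completely positive maps, each with finitely many Kraus operators in the span of $\{\ket i\bra j:i,j\leq k\}$. The map $\D$ has the Kraus operators $\sqrt{p_i}\ket i\bra j$. So a multiple of $\D$ dominates both maps in the completely positive order, and $\E_\pm$ are completely positive for small $s$. They are trace-nonincreasing for small $s$ because $\theta<1$.

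By the first fact, the expectation of any predicate with auxiliary dimension at most $k$ is at least as large after $\E_+$ as after $\theta\D$, and at most as large after $\E_-$. A total correctness hypothesis is a lower bound on such an expectation. A partial correctness hypothesis is an upper bound, for the predicate $\Psi_j^\perp$. Hence $\E_+$ satisfies $\Gamma$ in the total case, and $\E_-$ does in the partial case. By~\eqref{eq:step} and the second fact, so does
\[
\B(\E_\pm)=\big(\theta\mp\tfrac12s(k+1)\big)\,\D.
\]
By Lemma~\ref{lem:sound}, this environment satisfies the derived formula. But $\B(\E_+)$ terminates with probability less than $\theta$, and $\B(\E_-)$ with probability greater than $\theta$. In each case we have a contradiction.
\end{proof}

\subsection{One ranking function for loops}

Rule (WhileT) keeps derivations finite by placing a counter in the invariant. The rule of~\cite{fy} uses a fixed invariant together with a sequence of ranking assertions. We show that a fixed invariant and a single function are enough.

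An \emph{unbounded assertion} $R$ is the supremum of a definable increasing sequence of nonnegative multiples of cq-assertions, over a common finite set of variables. Write $R(\Delta)\in[0,\infty]$ for the supremum of their expectations in $\Delta$. A \emph{basis state} is a cq-state $\langle\sigma,\proj i\rangle$. For the loop $\kw{while}=\wloop$, put $\Delta'=\sem S(\Delta|_b)$.

\begin{definition}
An unbounded assertion $R$ is a \emph{$\Phi$-ranking function} for the loop if
\begin{enumerate}
\item $R$ is finite on every basis state;
\item $R(\Delta')\leq R(\Delta)$ for all $\Delta$;
\item for each $\epsilon>0$ there is $C\geq0$ such that, whenever $R(\Delta)<\infty$,
\[
\Exp(\Delta\models\Phi)\leq\epsilon R(\Delta)+C\big(R(\Delta)-R(\Delta')\big).
\]
\end{enumerate}
\end{definition}

In finite dimension, such an $R$ is just a definable map from classical states to positive matrices. Condition (3) asks $R$ to decrease, except where it is already large compared with $\Phi$. For example, $R=\sqrt{1+\max(x,0)}$ is a $\top$-ranking function for the symmetric random walk with guard $x>0$. It drops by $1$ at states with $x\leq0$ and by a positive amount at all others, and only finitely many $x>0$ have $\epsilon R<1$.

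\begin{theorem}\label{thm:rank}
For cq-assertions $\Theta$ and $\Psi$, we have $\models_\tot\ass\Theta{\kw{while}}\Psi$ if and only if there is a cq-assertion $\Phi$ such that
\[
\Theta\lo\Phi,\qquad\models_\tot\ass{b\wedge\Phi}S\Phi,\qquad\neg b\wedge\Phi\lo\Psi,
\]
and the loop has a $\Phi$-ranking function.
\end{theorem}
\begin{proof}
Put $\TT(\Phi)=b\wedge\WP.S.\Phi$ and $\Psi_l=\TT^l(\neg b\wedge\Psi)$. Then $\Exp(\Delta\models\TT(\Phi))=\Exp(\Delta'\models\Phi)$ and $\WP.\kw{while}^m.\Psi=\sum_{l<m}\Psi_l$.

Soundness: The conditions give $\Phi\lo\Psi_0+\TT(\Phi)$. Iterating, we obtain
\[
\Phi\lo\WP.\kw{while}.\Psi+\TT^m(\Phi)\quad\text{for all }m.
\]
Let $\Delta_0$ be a basis state, $\Delta_{m+1}=\Delta_m'$ and $u_m=R(\Delta_m)$. The $u_m$ are finite, nonnegative and nonincreasing, so $u_m-u_{m+1}\to0$. By (3),
\[
\Exp(\Delta_0\models\TT^m(\Phi))=\Exp(\Delta_m\models\Phi)\leq\epsilon u_0+C(u_m-u_{m+1}).
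\]
As $\epsilon$ is arbitrary, every diagonal entry of $\TT^m(\Phi)$ tends to $0$. By positivity, so does every entry. Hence $\Theta\lo\Phi\lo\WP.\kw{while}.\Psi$.

Completeness: Let $\Phi=\WP.\kw{while}.\Psi=\sum_l\Psi_l$. The three displayed conditions hold because $\Phi=\Psi_0+\TT(\Phi)$. The $\Psi_l$ are uniformly definable by Theorem~\ref{thm:expr}. Enumerate computably the basis states $\beta_0,\beta_1,\ldots$ over the finitely many relevant variables. Let $m_k$ be the least $m\geq k$ such that
\[
\sum_{l\geq m}\Exp(\beta_j\models\Psi_l)\leq2^{-k}\quad\text{for all }j\leq k.
\]
Define
\[
w_l=1-2^{-l-1}+\#\{k:m_k\leq l\},\qquad R=\sum_{l\geq0}w_l\Psi_l.
\]
The weights are finite and definable. They satisfy $w_{-1}=0$, $w_l-w_{l-1}\geq2^{-l-1}$ and $w_l\to\infty$. Condition (1) holds because
\[
R(\beta_j)\leq1+\sum_k\sum_{l\geq m_k}\Exp(\beta_j\models\Psi_l)\leq1+j+2.
\]
For any $\Delta$, put $\gamma_l=\Exp(\Delta\models\Psi_l)$. Then
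\[
\Exp(\Delta\models\Phi)=\sum_l\gamma_l,\qquad R(\Delta)=\sum_lw_l\gamma_l,\qquad R(\Delta')=\sum_lw_{l-1}\gamma_l,
\]
which gives (2). Given $\epsilon$, choose $L$ with $\epsilon w_L\geq1$ and let $C=2^L$. Then $\epsilon w_l+C(w_l-w_{l-1})\geq1$ for every $l$: the first term suffices for $l\geq L$, and the second for $l<L$. Multiplying by $\gamma_l$ and summing gives (3).
\end{proof}

\section{Case study}\label{sec:case}

Suppose a gadget applies either a desired unitary $U$ or its inverse to a finite-dimensional variable $r$, each with probability $1/2$, and reports which. It is the measurement $\mathcal M$ with $M_0=U/\sqrt2$ and $M_1=U^\dag/\sqrt2$. After a failure, $U$ has to be applied twice:
\[
P::\loc z{z:=\kw{meas}\ \mathcal M[r];\ \cond{z=1}{\call P;\call P}{\kw{skip}}}.
\]
The expected number of calls is infinite. We derive that $P$ nevertheless implements $U$ exactly.

Let $\E(\Psi)=U^\dag\Psi U$, and let $\alpha_n=n/(n+2)$ for $n\geq0$ and $\alpha_n=0$ otherwise. The only hypothesis is $\ass{\alpha_n\E(\Omega)}{\call P}\Omega$, where $\Omega=\proj\omega$ on $r,a$. Consider the frame map with the single operator $L=\sqrt{\alpha_c}\,U^{\mathsf T}$ on $a$. Since $\ket\omega$ is maximally entangled, $L^\dag\ket\omega=\sqrt{\alpha_c}\,U_r^\dag\ket\omega$. So (Frame) turns the hypothesis at $n=c$ into
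\[
\ass{\alpha_c^2\,\E^2(\Omega)}{\call P}{\alpha_c\,\E(\Omega)}.
\]
Rules (Seq), (If), (Imp), (Atom) and (Loc) now give
\[
\ass{\tfrac12(1+\alpha_c^2)\,\E(\Omega)}{S_P}\Omega.
\]
We have $\alpha_{c+1}\leq(1+\alpha_c^2)/2$. This is trivial for $c<0$, and for $c\geq0$ it amounts to $(c+1)(c+3)\leq(c+2)^2$. So the premise of (RecT) about the body follows by (Imp). From the hypothesis, (Lim) gives $\ass{\E(\Omega)}{\call P}\Omega$. By Lemma~\ref{lem:choi},
\[
\vdash_\tot\ass{U^\dag\Psi U}{\call P}\Psi
\]
for every cq-assertion $\Psi$, including those that entangle $r$ with other variables.

\section{Conclusion}\label{sec:conc}

Classical-quantum programs with recursion, local variables and unbounded quantum memory have a Hoare logic that is complete in Cook's sense, for partial and total correctness alike. Each procedure needs one first-order hypothesis over an entangled copy of the global quantum variables, and that copy cannot be made smaller. Without quantum variables, the same theorems apply to recursive probabilistic programs.

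Some questions remain. Theorem~\ref{thm:rank} concerns loops only, and its ranking conditions are semantic, as are those in~\cite{fy}. We do not have a similar counter-free certificate for general recursion. Nondeterministic choice, continuous distributions and higher-order procedures are also outside the present results.

\end{document}
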